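\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}

\title[A short proof of Kiyono's theorem]{A short proof of Kiyono's theorem on nonsmoothable actions on spin $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiyono proved that every closed simply connected spin topological $4$-manifold other than $S^4$ and $S^2\times S^2$ has a nonsmoothable, homologically trivial, pseudofree, locally linear $\Z/p$-action for every sufficiently large prime $p$. We give a short proof. The action is obtained from a smooth model by one blow-up and one topological blow-down in the orbit space. If it were smoothable, resolving its quotient would give a closed spin manifold violating the ordinary $10/8$ theorem. The proof also shows that the threshold for $p$ can be chosen independently of the manifold.
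\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $G=\Z/p$. Call a $G$-action on a closed oriented $4$-manifold \emph{admissible} if it is locally linear, homologically trivial and pseudofree (that is, its fixed set is finite). An action is \emph{nonsmoothable} if it is not smooth for any smooth structure on the manifold.

\begin{theorem}[Kiyono {\cite[Theorem 1.1]{K}}]\label{main}
Let $X$ be a closed, simply connected, spin topological $4$-manifold not homeomorphic to $S^4$ or $S^2\times S^2$. For every sufficiently large prime $p$, there is a nonsmoothable admissible $\Z/p$-action on $X$.
\end{theorem}

\subsection*{Previous work}
Edmonds \cite{E} constructed admissible actions on all closed simply connected $4$-manifolds for $p\ge5$. Edmonds and Ewing \cite{EE} characterised the realisable fixed point data by conditions involving the $G$-signature and Reidemeister torsion.

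Kiyono's proof, the only one I know of, uses both results to construct the actions. It computes the invariant part of the equivariant Dirac index by comparison with twisted Dolbeault operators on $\CP$, and evaluates the result by counting lattice points. It then applies the orbifold $10/8$ inequality of Fukumoto and Furuta \cite{FF}, together with Donaldson's theorems on spin manifolds with $b^+\le2$. Related results for manifolds with boundary were later obtained by Montague \cite{M}, using equivariant Seiberg--Witten Floer theory.

Kiyono's threshold is $p\ge 12\lfloor(\max\{b^+,b^-\}+1)/2\rfloor-5$, which grows with $X$. For connected sums of copies of $S^2\times S^2$ he shows that $p\ge19$ suffices.

\subsection*{What is new}
We replace both halves of that proof.
\begin{itemize}
\item \emph{Construction.} One blow-up and one blow-down in the orbit space transfer an admissible action to a spin manifold with the same $b^\pm$, without touching the fixed points (Proposition~\ref{transfer}). Neither \cite{E} nor \cite{EE} is used, and there are no signature or torsion conditions to check.
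\item \emph{Obstruction.} We resolve the quotient using the Euclidean algorithm (Lemma~\ref{fill}). The result is a closed spin manifold whose $b^+$ is bounded independently of $p$, while an $A_{p-1}$ singularity contributes $p-1$ to $b^-$. There is no index computation, lattice point count or orbifold gauge theory, and Donaldson's theorems are not needed.
\end{itemize}
A few more lines give a strengthening which, to my knowledge, is new.

\begin{theorem}\label{uniform}
The conclusion of Theorem~\ref{main} holds for every such $X$ and every prime $p>20000$.
\end{theorem}

The constant is not optimised. Kiyono's separate numerical estimates are better when $b_2(X)$ is small or the signature is zero, and we do not reprove them.

The idea of taking fixed point data from linear actions on $\CP$ is due to Edmonds, and that of testing them against a $10/8$-type inequality is Kiyono's. Stabilising and then splitting off summands topologically is a familiar device (see \cite{LW}). So is the use of spin fillings of lens spaces together with $10/8$-type inequalities (see \cite{U}).

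\section{Conventions and quoted results}

Fix a generator of $G$ and put $\zeta=e^{2\pi i/p}$. An isolated fixed point has \emph{type} $(a,b)$ if, in some oriented chart, the generator acts on $\C^2$ by $(z,w)\mapsto(\zeta^az,\zeta^bw)$. Here $a,b$ are nonzero modulo $p$, and we identify $(a,b)$, $(b,a)$ and $(-a,-b)$. Reversing the orientation gives type $(a,-b)$, so equivariant connected sums can be formed at points of types $(a,b)$ and $(a,-b)$. The link of the point in the orbit space is the oriented lens space
\[
L_{a,b}=L(p,q),\qquad aq\equiv b \pmod p .
\]
Like \cite{K}, we use the standard fact that the type does not depend on the chart. (Two charts give topologically $h$-cobordant lens spaces; see \cite[Theorem 7.27]{AB} and \cite[\S\S14B, 14E]{W}.) In particular, it is the type of the tangent representation for any invariant smooth structure.

Beyond this we quote four general theorems, none of which concerns group actions.

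\smallskip
\noindent\textbf{(Q1) Freedman's classification} \cite[Theorem 10.1]{FQ}. Closed simply connected oriented topological $4$-manifolds with isometric even intersection forms are orientation-preservingly homeomorphic.

\smallskip
\noindent\textbf{(Q2) Topological blow-down} \cite[Theorem 10.3(1) and \S10.4]{FQ}. Let $W$ be a compact connected oriented $4$-manifold with $\pi_1(W)=G$. Let $x\in\pi_2(W)=H_2(\widetilde W)$ be a class whose translates $gx$, $g\in G$, are orthonormal. Then, after possibly replacing $W$ by a topological manifold homotopy equivalent to it rel boundary, there is a splitting $W\cong W'\#\CP$ in which $x$ is the class of a projective line.

This is the connected sum decomposition theorem for the summand $\CP$. It applies because finite groups are good, $\lambda(x,x)=1$, and the reduced self-intersection of $x$ then vanishes since $|G|$ is odd. The possible replacement accounts for the Kirby--Siebenmann invariant. Stong's correction \cite{S} does not affect this case, in which all of $H_2(W;\Z/2)$ is spherical.

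\smallskip
\noindent\textbf{(Q3) Eichler's theorem} \cite[Chapter 15, \S9]{CS}. An indefinite integral lattice of rank at least $3$ and squarefree determinant is determined by its signature and its $\ell$-adic completions for all primes $\ell$.

Recall also \cite[Chapter 15, \S7]{CS} that a unimodular $\ell$-adic lattice is determined by rank and determinant when $\ell$ is odd. An odd unimodular $2$-adic lattice is determined by rank, determinant and oddity (the square of a characteristic vector modulo $8$).

\smallskip
\noindent\textbf{(Q4) Furuta's $10/8$ theorem} \cite{F}. A closed connected smooth spin $4$-manifold $M$ with indefinite intersection form has $b_2(M)\ge\frac54|\sigma(M)|+2$.

Consequently every closed connected smooth spin $4$-manifold with $b_2(M)>0$ satisfies
\begin{equation}\label{furuta}
b^-(M)\le 9\,b^+(M)-8 .
\end{equation}
Indeed, the definite case is excluded by applying the theorem to $M\#(S^2\times S^2)$.

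\section{Transferring an action to a spin manifold}

\begin{proposition}\label{transfer}
Let $X$ and $Y$ be closed simply connected oriented $4$-manifolds with $b^\pm(X)=b^\pm(Y)$ and $b^-(X)>0$. Suppose that $X$ is spin. If $Y$ has an admissible action, then $X$ has an admissible action with the same list of fixed point types.
\end{proposition}

\begin{proof}
Let $T=H_2(Y)$ and $T'=H_2(X)$, with their intersection forms. Then
\begin{equation}\label{stable}
T\oplus\langle p\rangle\cong T'\oplus\langle p\rangle
\end{equation}
by (Q3). Indeed, both sides are indefinite, of rank at least $3$ and determinant $\pm p$, and they have the same signature. At odd primes $T$ and $T'$ are already isometric. At $2$ both sides are odd and unimodular, with the same rank and determinant and with oddity $\sigma(X)+p$.

\emph{Blow up.} Remove open linear balls about the fixed points of $Y$ to obtain $Y_0$, and put $W=(Y_0/G)\#\CP$. Then $\pi_1(W)=G$, and $\widetilde W$ is the connected sum of $Y_0$ with $p$ copies of $\CP$. Thus
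\[
H_2(\widetilde W)=T\oplus\bigoplus_{g\in G}\Z e_g ,
\]
where $G$ fixes $T$ pointwise and freely permutes the orthonormal classes $e_g$. The invariant sublattice is $T\oplus\Z z$, where $z=\sum_g e_g$ has square $p$. By \eqref{stable} it has a second orthogonal splitting
\[
T\oplus\Z z=T'\oplus\Z v,\qquad v\cdot v=p .
\]
The product of $v$ with any element of this lattice is divisible by $p$. As $T$ is unimodular, it follows that $v=pt+dz$ with $t\in T$ and $d\in\Z$. The equation $v\cdot v=p$ reads $p\,(t\cdot t)+d^2=1$. Changing the sign of $v$ if necessary, we may therefore write $d=1+pk$. Define
\[
x_g=t+kz+e_g\qquad(g\in G).
\]
These classes form a $G$-orbit with sum $v$. They are orthonormal, because
\[
x_g\cdot x_h-\delta_{gh}=t\cdot t+pk^2+2k=\frac{p\,(t\cdot t)+d^2-1}{p}=0 .
\]
A class is orthogonal to all the $x_g$ exactly when it is orthogonal to their differences $e_g-e_h$ and to their sum $v$. This says that it is invariant and orthogonal to $v$. So the orthogonal complement of the $x_g$ is $T'$, with trivial $G$-action.

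\emph{Blow down.} Apply (Q2) to one of the $x_g$, obtaining $W'$. The universal cover $\widetilde{W'}$ has a free $G$-action and, equivariantly, the same boundary as $Y_0$. Its second homology is the orthogonal complement $T'$. Glue the linear balls back in. We obtain a closed simply connected manifold with intersection form $T'$, carrying an admissible action with the same fixed point types as $Y$. By (Q1) this manifold is $X$.
\end{proof}

\section{Resolving the quotient}

Call a pair $(a,b)$ of coprime integers with $0<a<p$ and $0<|b|<p$ \emph{tame} if either $a+b$ is odd, or $a=1$ and $b<0$.

\begin{lemma}\label{fill}
If $(a,b)$ is tame, then $L_{a,b}$ is the oriented boundary of a compact smooth spin $4$-manifold with $b^+\le a+|b|$. For $(a,b)=(1,-1)$ this manifold can be taken negative definite of rank $p-1$.
\end{lemma}

\begin{proof}
Call a pair $(u,v)$ of coprime integers \emph{mixed} if $u+v$ is odd. A \emph{step} is a map
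\[
(u,v)\longmapsto(v,\,cv-u),\qquad c\text{ even}.
\]
Steps lie in $SL_2(\Z)$ and preserve mixed pairs. If $(u,v)$ is mixed and $v\ne0$, some even $c$ gives $|cv-u|\le|v|$, and parity excludes equality. Hence at most $|v|$ steps take $(u,v)$ to $(\pm1,0)$.

Suppose that steps with coefficients $c_1,\dots,c_k$ take $(p,q)$ to $(\pm1,0)$, where we stop as soon as the second entry vanishes. Then $p/q=c_1-1/(c_2-\dots-1/c_k)$. So $L(p,q)$ bounds the linear plumbing of $k$ disc bundles over $S^2$ with Euler numbers $-c_1,\dots,-c_k$ \cite[\S5.3]{GS}. This plumbing has $b_2=k$, and it is spin because the $c_i$ are even. It remains to choose the steps.

\emph{Case 1: $a+b$ is odd.} Choose an even $q$ with $|q|<p$ and $aq\equiv b\pmod p$, and write $aq-pj=b$. Then $j\equiv b\pmod2$, $\gcd(a,j)=1$ and $|j|\le a$. So $(a,j)$ is mixed, and at most $a$ steps take it to $(\pm1,0)$. Since steps preserve the determinant $aq-pj$, the same steps take the mixed pair $(p,q)$ to a pair with second entry $\pm b$. At most $|b|$ further steps finish the reduction. Thus $b_2\le a+|b|$.

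\emph{Case 2: $(a,b)=(1,-m)$ with $m>0$ odd.} Start from the mixed pair $(p,p-m)$. The step with $c=2$ sends $(u,u-m)$ to $(u-m,u-2m)$. Repeat it until the second entry lies in $[0,m-1]$, and then finish in at most $m-1$ further steps. The initial chain of $(-2)$-spheres is negative definite, so $b^+\le m-1$. For $m=1$ this chain has length $p-1$ and is the whole plumbing.
\end{proof}

\begin{proposition}\label{obstruct}
Suppose that $G$ acts smoothly and admissibly on a closed simply connected spin $4$-manifold $X$ with $b_2(X)>0$. Suppose that the types of the fixed points are given by tame pairs $(a_i,b_i)$, at least $r$ of which equal $(1,-1)$. Then
\begin{equation}\label{bound}
r(p-1)\le 9\Bigl(b^+(X)+\sum_i\bigl(a_i+|b_i|\bigr)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Remove small invariant open balls about the fixed points to obtain $X_0$. The smooth manifold $X_0/G$ is spin, because a covering of odd degree induces an injection on mod $2$ cohomology. Since the action is homologically trivial, the transfer identifies $H_2(X_0/G;\Q)$ with $H_2(X;\Q)$, multiplying the intersection form by $p$.

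In $X/G$, replace the cone on each $L_{a_i,b_i}$ by the filling from Lemma~\ref{fill}, and call the resulting closed smooth manifold $M$. The lens spaces are homology spheres over both $\Z/2$ and $\Q$. By Mayer--Vietoris, $M$ is spin and its rational intersection form is the orthogonal sum of those of the pieces. Hence
\[
b^+(M)\le b^+(X)+\sum_i(a_i+|b_i|),\qquad b^-(M)\ge r(p-1).
\]
Now apply \eqref{furuta}.
\end{proof}

\section{Proofs of the theorems}

Let $p\ge5$. We build smooth admissible actions on simply connected manifolds, starting from the linear action on $S^4$ with fixed points of types $(1,2)$ and $(1,-2)$. There are three moves.
\begin{itemize}
\item[(H)] At a point of type $(1,-2)$, take the connected sum with $S^2\times S^2$, whose factors are rotated by $\zeta$ and $\zeta^2$. This summand has two points of each of the types $(1,\pm2)$.
\item[(P)] At a point of type $(1,-2)$, take the connected sum with $\CP$, with the action $[z_0:\zeta z_1:\zeta^2z_2]$. This summand has types $(1,2)$, $(1,2)$, $(1,-1)$.
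\item[(B)] Perform a complex blow-up at a point of type $(a,b)$ with $a\not\equiv b\pmod p$.
\end{itemize}
Their effects are as follows.
\[
\begin{array}{c|c|c|c}
\text{move}&\text{point removed}&\text{points added}&\text{change in }(b^+,b^-)\\ \hline
\mathrm{(H)}&(1,-2)&(1,-2),\ (1,-2),\ (1,2)&(1,1)\\
\mathrm{(P)}&(1,-2)&(1,-1),\ (1,2)&(1,0)\\
\mathrm{(B)}&(a,b)&(a,b-a),\ (a-b,b)&(0,1)
\end{array}
\]
In particular, (B) replaces $(1,-m)$ by $(1,-m-1)$ and $(m+1,-m)$. If $p>k+2$, we can do this for $m=2,\dots,k+1$ in turn, starting at a point of type $(1,-2)$. Call this a \emph{chain of length $k$}. All pairs produced by (H), (P) and chains are tame. Those produced by a chain of length $k$ satisfy $a+|b|\le2k+3$.

\begin{proof}[Proof of Theorem~\ref{main}]
Orient $X$ so that $b^+(X)=n$ and $b^-(X)=n+s$ with $s\ge0$. Since $X$ is not $S^4$, we have $b^-(X)>0$.

If $X$ has no smooth structure, any admissible action will do. Apply (H) $n$ times and then (B) $s$ times, and transfer the resulting action to $X$ by Proposition~\ref{transfer}. This works for every $p\ge5$. Indeed, (B) applies to $(1,-2)$, and it always applies again to one of the two points it creates, since $b\equiv2a$ and $a\equiv2b$ would give $3a\equiv0$.

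Now suppose that $X$ has a smooth structure. Then \eqref{furuta} gives
\begin{equation}\label{geog}
s\le 8(n-1).
\end{equation}
So $n\ge1$, and $n=1$ would force $s=0$ and $X\cong S^2\times S^2$. Hence $n\ge2$.

Let $p>s+3$. Apply (H) $n-1$ times, which leaves $n\ge2$ points of type $(1,-2)$. Apply (P) at one of them and a chain of length $s+1$ at another. The resulting manifold has $(b^+,b^-)=(n,n+s)$, so Proposition~\ref{transfer} transfers its action to $X$. The fixed point types form a list of tame pairs which contains $(1,-1)$ and \emph{does not depend on $p$}. If the action on $X$ is smoothable, then \eqref{bound} with $r=1$ bounds $p$ in terms of $n$ and $s$. So it is nonsmoothable for all sufficiently large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
As above, we may assume that $n\ge2$ and that \eqref{geog} holds. Put $r=\lfloor(n+1)/3\rfloor$, so that $r\ge n/4$. Apply (H) $n-r$ times and then (P) $r$ times. There remain $n+1-2r\ge(n+1)/3$ points of type $(1,-2)$. By \eqref{geog} we have $s+r\le25(n+1)/3$. So at these points we can apply chains of length at most $25$ and of total length $s+r$.

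Again $(b^+,b^-)=(n,n+s)$, and we transfer the action to $X$. It has $2n+s+2\le10n$ fixed points. Their types are tame pairs with $a+|b|\le53$, and $r$ of them equal $(1,-1)$. If the action is smoothable, then \eqref{bound} gives
\[
\tfrac n4\,(p-1)\le9\,(n+530n),
\]
that is, $p\le19117$.
\end{proof}

\begin{example}
For $X=\#^2(S^2\times S^2)$ the types are $(1,2)$ three times, $(3,-2)$, $(1,-3)$ and $(1,-1)$. These are also Kiyono's data for this manifold. When $p=7$, each of the first five lens spaces bounds the plumbing with Euler numbers $-4,-2$, and the last bounds a chain of six $(-2)$-spheres. A smoothing of the action would give a closed smooth spin manifold with $b^+=2$ and $b^-=2+10+6=18$, contradicting \eqref{furuta}.
\end{example}

\begin{remark}
When $X$ has a smooth structure, even (Q3) can be avoided, because the class to be blown down can be written explicitly. The model then has the diagonal form $T=n\langle1\rangle\oplus(n+s)\langle-1\rangle$, and $s/8$ is an integer less than $n$. Let $t\in T$ have coefficient $3$ on $s/8$ of the positive basis vectors and coefficient $1$ on all other basis vectors. Then $t$ is characteristic and $t\cdot t=0$, so the classes $x_g=t+e_g$ are orthonormal. Their orthogonal complement consists of the invariant classes $y-(y\cdot t)z$ with $y\in T$, whose squares $y\cdot y+p\,(y\cdot t)^2$ are even. This complement is an indefinite even unimodular lattice with the rank and signature of $H_2(X)$, and so is isometric to it.
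\end{remark}

\end{document}
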